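\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sm}{\setminus}
\newcommand{\exend}{\hfill$\Diamond$}
\newcommand{\defeq}{\mathrel{\mathop:}=}

\begin{document}

\title[Sahi's inequalities and linear algebra]
{Sahi's correlation inequalities\\[2mm]
and an FKG inequality with a random cut point}
\author{Claude}
\date{Autonomous unpublished manuscript}

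\begin{abstract}
  Sahi's conjecture extends the FKG inequality to any number of
  increasing functions, and is open already for three of them. Here,
  we approach it by attaching subspaces of a tensor space to
  increasing families. This leads to an FKG inequality with a random
  cut point, which contains Gladkov's strong FKG inequality and gives
  Sahi's inequality for three arbitrary increasing events up to a
  factor, the largest of their probabilities. For product measures in
  any dimension, we also prove the third-order inequality without any
  loss when one of the functions is subadditive, and extend this case
  to all orders. The full conjecture is not settled.
\end{abstract}

\maketitle

\section{Introduction}

Correlation inequalities are among the basic tools of probability
theory, statistical mechanics and combinatorics. Their prototype, due
to Harris \cite{Harris} and Kleitman \cite{Kleitman}, says that two
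increasing functions of independent random variables have non-negative
covariance. It was extended to log-supermodular measures by Fortuin,
Kasteleyn and Ginibre \cite{FKG}, and is known as the \emph{FKG
  inequality} in this form; see \cite{AD} for a further
generalisation. Versions for three, four and five functions were
proposed by Richards \cite{Richards}, whose argument has a gap;
compare \cite{LS,Kahn}. Sahi \cite{Sahi} then introduced multilinear
functionals $E_n$ for all $n$, and conjectured that they are
non-negative on non-negative increasing functions. With $\av{f}$
denoting the mean of $f$, the first case beyond the FKG inequality is
\begin{equation}\label{eq:sahi}
  E_3(f,g,h) \, = \, 2\av{fgh} - \av{f}\av{gh} - \av{g}\av{fh}
  - \av{h}\av{fg} + \av{f}\av{g}\av{h} \, \geqslant \, 0 .
\end{equation}

The conjecture was verified in \cite{Sahi} on $\{0,1\}^2$, and for a
special class of functions under product measures on $\{0,1\}^d$. Lieb
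and Sahi \cite{LS} proved it for the Lebesgue measure on the unit
square, as well as for indicator functions of rectangles in any
dimension. Each of these results restricts either the dimension or all
of the functions. For three arbitrary increasing events, Kahn
\cite{Kahn} established one qualitative consequence of
\eqref{eq:sahi}, and showed with it that positive association alone
cannot give the conjecture. A quantitative inequality beyond positive
association was then found by Gladkov \cite{Gladkov}, for events with
equal pairwise intersections, who also asked for a functional
analogue.

Our aim is to obtain results without a bound on the dimension in which
at least two of the functions are arbitrary. We prove a functional
inequality that contains those of FKG and Gladkov. For any three
increasing events under an FKG measure, it implies
\[
  E_3(\one_A,\one_B,\one_C) \, \geqslant \, -(1-a)
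  \bigl( \mu(A\cap B\cap C) - \mu(A)\mu(B)\mu(C) \bigr) ,
\]
where $a$ is the largest of the three probabilities. We further prove
\eqref{eq:sahi} itself for product measures whenever one of the three
functions is subadditive, which includes the submodular ones. We do
\emph{not} prove \eqref{eq:sahi} in general. \smallskip

We proceed as follows. Section~\ref{sec:prelim} recalls what we need
about FKG measures and sets up the linear algebra. The inequality with
a random cut point is derived in Section~\ref{sec:cut}
(Theorem~\ref{thm:cut}). In Section~\ref{sec:three}, we apply it to
three arbitrary functions (Theorem~\ref{thm:three}), which also gives
a sharp lower bound for a conditional covariance. The subadditive case
is the topic of Section~\ref{sec:sub} (Theorem~\ref{thm:sub}), and is
extended to any number of functions in Section~\ref{sec:general}
(Theorem~\ref{thm:all}).

\section{Notation and preparatory results}\label{sec:prelim}

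We first fix the probabilistic setting, and then turn to the subspaces
on which our arguments are based.

\subsection{Measures and functionals}

Let $L$ be a finite lattice and $\mu$ a probability measure on it. We
write $\av{f}$ for the mean of $f \colon L \to \RR$, and
$\Cov(f,g) = \av{fg} - \av{f}\av{g}$. The cone of non-negative
increasing functions is denoted by $\cI(L)$, where monotonicity is
always meant in the weak sense. An event is \emph{increasing} when its
indicator function is, and we identify the two inside covariances and
other multilinear expressions. Any $f\in\cI(L)$ is a non-negative
linear combination of the indicator functions of its upper level sets.
Consequently, a multilinear inequality holds on $\cI(L)$ once it holds
for increasing events.

When $L$ is distributive and
$\mu(x\vee y)\,\mu(x\wedge y) \geqslant \mu(x)\,\mu(y)$ for all
$x,y\in L$, we call $\mu$ an \emph{FKG measure}. Product measures on
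products of finite chains are examples.

\begin{fact}[Harris, FKG]\label{fact:FKG}
  If\/ $\mu$ is an FKG measure, one has\/ $\Cov(f,g)\geqslant 0$ for
  all\/ $f,g\in\cI(L)$. The same holds for bounded increasing
  functions of finitely many independent real random variables. \qed
\end{fact}

The next property reduces questions on FKG measures to product
measures; see \cite[Footnote~1]{Kahn} and \cite[Prop.~3.1]{Gladkov}.

\begin{fact}[Kahn]\label{fact:image}
  Any FKG measure on\/ $L$ is the image of a product measure on\/
  $\{0,1\}^d$, for some\/ $d$, under an increasing map from\/
  $\{0,1\}^d$ to\/ $L$. \qed
\end{fact}

In the references, this is stated for $L=\{0,1\}^m$. A general $L$ is
a sublattice of such a cube, and extending $\mu$ by $0$ preserves the
lattice condition. After deterministic coordinates of $\{0,1\}^d$ are
removed, the map takes all its values in the support of $\mu$, hence
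in $L$.

For functions $f_1,\ldots,f_n$ and $I\subseteq[n]=\{1,\ldots,n\}$, set
$f_I = \prod_{i\in I} f_i$. \emph{Sahi's functionals} are
\begin{equation}\label{eq:En}
  E_n(f_1,\ldots,f_n) \, = \sum_{\pi} (-1)^{|\pi|-1}
  \prod_{I\in\pi} (|I|-1)! \, \av{f_I} ,
\end{equation}
where $\pi$ runs through the partitions of $[n]$. So, $E_1$ is the
mean and $E_2$ the covariance, while $E_3$ is the expression from
\eqref{eq:sahi}, which can also be written as
\begin{equation}\label{eq:E3-cov}
  E_3(f,g,h) \, = \, \Cov(f,gh) + \Cov(fh,g) - \av{h}\,\Cov(f,g) .
\end{equation}
Constant arguments can be removed as follows \cite[Thm.~6]{Sahi}.

\begin{fact}[Sahi]\label{fact:branch}
  For\/ $n\geqslant 2$, one has\/
  $E_n(f_1,\ldots,f_{n-1},1) = (n-2)\, E_{n-1}(f_1,\ldots,f_{n-1})$.
  \qed
\end{fact}

\subsection{Subspaces for increasing families}

Let $S$ be a finite set, and write $\bar\alpha = S\sm\alpha$ for
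$\alpha\subseteq S$. Consider $V = \bigotimes_{e\in S}\RR^2$, which
has dimension $2^{|S|}$. If $u,w\in\RR^2$ are linearly independent,
let $[u,w]_\alpha$ be the tensor with factor $u$ at the positions in
$\alpha$ and factor $w$ at those in $\bar\alpha$. These tensors form a
basis of $V\!$. For an increasing family $A\subseteq 2^S$, we define
\[
  A(u) \, \defeq \, \mathrm{span} \{ [u,w]_\alpha : \alpha\in A \} .
\]
This space has dimension $|A|$ and does not depend on $w$. Indeed, the
$[u,w]_\beta$ with $\beta\supseteq\alpha$ span the same space as all
product tensors with factor $u$ at the positions in $\alpha$, and
$A(u)$ is the sum of these spaces over $\alpha\in A$.

Now, fix three pairwise linearly independent vectors $p,q,z\in\RR^2$,
and set $v_\alpha = [p,q]_\alpha$. In this basis, we have
\begin{equation}\label{eq:basis}
  A(p) \, = \, \mathrm{span}\{ v_\alpha : \alpha\in A\}
  \quad\text{and}\quad
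  A(q) \, = \, \mathrm{span}\{ v_\alpha : \bar\alpha\in A\} .
\end{equation}
The third vector serves to define projections. For $u\in\{p,q\}$, let
$P^u_A$ be the linear map that fixes $[u,z]_\alpha$ for $\alpha\in A$
and sends it to $0$ otherwise. It is a projection onto $A(u)$.

\begin{lemma}\label{lem:proj}
  For increasing families\/ $A,B\subseteq 2^S$ and\/ $u\in\{p,q\}$,
  the following properties hold.
\begin{enumerate}\itemsep=2pt
\item One has\/ $P^u_A P^u_B = P^u_{A\cap B}$, and\/ $P^u_A$ maps\/
  $B(u)$ onto\/ $(A\cap B)(u)$.
\item The projections\/ $P^p_A$ and\/ $P^q_A$ have the same kernel.
\item The vector\/ $P^q_A v_\alpha$ is a linear combination of the\/
  $v_\beta$ with\/ $\beta\subseteq\alpha$.
\item The map\/ $P^q_{A\cap B}$ is injective on\/ $A(p)\cap B(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
  All maps in (1) are diagonal in the basis of the $[u,z]_\alpha$,
  which gives the first claim. Next, the family
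  $A^* = \{\alpha : \bar\alpha\notin A\}$ is increasing, and the
  kernel of $P^u_A$ is spanned by the
  $[u,z]_\alpha = [z,u]_{\bar\alpha}$ with $\alpha\notin A$. It thus
  equals $A^*(z)$ for both choices of $u$, which proves (2).

  For (3), take $B = \{\gamma : \gamma\supseteq\bar\alpha\}$. By
  \eqref{eq:basis}, $B(q)$ is the span of the $v_\beta$ with
  $\beta\subseteq\alpha$, and it is invariant under $P^q_A$ by (1).

  Finally, let $v\in A(p)\cap B(q)$ satisfy $P^q_{A\cap B}v=0$. Since
  $P^q_B v = v$, we get $P^q_A v = 0$ from (1), and then
  $v = P^p_A v = 0$ from (2).
\end{proof}

For functions $f,g$ on $2^S$, let us introduce the bilinear form
\[
  \kappa_S(f,g) \, = \sum_{\alpha\subseteq S}
  f(\alpha) \bigl( g(\alpha) - g(\bar\alpha) \bigr) .
\]
Comparing dimensions in Lemma~\ref{lem:proj}(4) shows that, for
increasing families,
\begin{equation}\label{eq:kappa}
  \kappa_S(A,B) \, = \, |A\cap B| -
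  |\{\alpha\in A : \bar\alpha\in B\}| \, \geqslant \, 0 .
\end{equation}

\begin{remark}
  Eq.~\eqref{eq:kappa} is a well-known form of the Harris--Kleitman
  inequality. Proving counting inequalities on the cube through the
  linear independence of product vectors is an established method as
  well. It appears in Reimer's work \cite{Reimer} and, for monotone
  families, in \cite{BLST} and in the recent proofs of Chv\'{a}tal's
  conjecture \cite{CLL,EFF}. Below, we compare the images of several
  subspaces under one and the same projection. \exend
\end{remark}

\section{Correlation with a random cut point}\label{sec:cut}

The FKG inequality says that the mean of a product $f_1\cdots f_k$ can
only decrease when the first $j$ factors and the remaining ones are
evaluated on two independent samples. We now show that $j$ may depend
on the samples, and begin with the counting version.

\begin{prop}\label{prop:cut}
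  Let\/ $A_1,\ldots,A_k\subseteq 2^S$ be increasing families, and
  let\/ $J\colon 2^S\to\{0,\ldots,k\}$ be decreasing. For\/
  $0\leqslant j\leqslant k$, set
\[
  Z_j \, = \, \{ \alpha\subseteq S : J(\alpha)=j, \;
  \alpha\in A_1\cap\cdots\cap A_j, \;
  \bar\alpha\in A_{j+1}\cap\cdots\cap A_k \} ,
\]
  with empty intersections read as\/ $2^S$. Then, one has\/
  $\sum_{j=0}^{k} |Z_j| \leqslant |A_1\cap\cdots\cap A_k|$.
\end{prop}

\begin{proof}
  Let $K = A_1\cap\cdots\cap A_k$. The $Z_j$ are disjoint and $P^q_K$
  has rank $|K|$, so it suffices to show that $P^q_K$ is injective on
  the span of the $v_\alpha$ with $\alpha\in Z_0\cup\cdots\cup Z_k$.
  Assume to the contrary that $P^q_K u = 0$ for some
  $u = u_m + \cdots + u_k$, where $u_j$ lies in the span of the
  $v_\alpha$ with $\alpha\in Z_j$, and where $u_m\ne 0$.

  Set $A = A_1\cap\cdots\cap A_m$ and $B = A_{m+1}\cap\cdots\cap A_k$,
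  so that $K = A\cap B$. For $j\geqslant m$, we have $Z_j\subseteq A$,
  and hence $u\in A(p)$. By Lemma~\ref{lem:proj}(1) and (2),
\[
  P^p_B u \, = \, P^p_B P^p_A u \, = \, P^p_K u \, = \, 0 ,
\]
  which also gives $P^q_B u = 0$. Since $u_m\in B(q)$ by
  \eqref{eq:basis}, this means
\[
  u_m \, = \, - \sum_{j>m} P^q_B u_j .
\]
  By Lemma~\ref{lem:proj}(3), the right-hand side only involves basis
  vectors $v_\beta$ with $\beta\subseteq\alpha$ for some
  $\alpha\in Z_j$ and $j>m$. They all satisfy
  $J(\beta)\geqslant J(\alpha)>m$, while the left-hand side only
  involves those with $J(\beta)=m$. So, $u_m=0$, which is a
  contradiction.
\end{proof}

To pass to measures, we condition on the coordinates in which two
samples agree. This is a standard device; compare \cite{BF,Reimer}.

\begin{theorem}\label{thm:cut}
  Let\/ $X$ and\/ $Y$ be independent samples from an FKG measure on\/
  $L$, and let\/ $f_1,\ldots,f_k\in\cI(L)$. If\/ $J=J(X,Y)$ takes
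  values in\/ $\{0,\ldots,k\}$, is decreasing in\/ $X$ and increasing
  in\/ $Y\!$, one has
\[
  \av{f_1\cdots f_k} \, \geqslant \, \EE \Bigl[ \,
  \prod_{i\leqslant J} f_i(X) \prod_{i>J} f_i(Y) \Bigr] .
\]
\end{theorem}

\begin{proof}
  By multilinearity, we may take the $f_i$ to be indicator functions.
  All assumptions are preserved under composition with an increasing
  map, so Fact~\ref{fact:image} allows us to work with a product
  measure on the subsets of $[d]$.

  Condition on $T = X\cap Y$ and on the symmetric difference $S$ of
  $X$ and $Y\!$. Then, $X = T\cup\alpha$ and $Y = T\cup\bar\alpha$,
  where $\alpha$ is uniformly distributed on $2^S$. The families
  $A_i = \{\alpha : f_i(T\cup\alpha)=1\}$ are increasing, and
  $\alpha\mapsto J(T\cup\alpha,T\cup\bar\alpha)$ is decreasing. The
  conditional mean of $f_1(X)\cdots f_k(X)$ is
  $2^{-|S|}|A_1\cap\cdots\cap A_k|$, while that of the product on the
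  right-hand side is $2^{-|S|}\sum_j |Z_j|$. Applying
  Proposition~\ref{prop:cut} and averaging gives the claim.
\end{proof}

For $k=2$ and $J=1$, this is the FKG inequality. To see a case with a
non-constant cut point, let $k\geqslant 2$, and let $L$ be the
disjoint union of sets $K,C_1,\ldots,C_k$ and $O$ such that all
$K\cup C_i$ are increasing. Take $f_i$ to be the indicator function of
$K\cup\bigcup_{j\ne i}C_j$, and let $J$ be $0$, $j$ or $k$ according
to whether $Y$ lies in $O$, $C_j$ or $K$. This is an increasing
function of $Y\!$. The product in Theorem~\ref{thm:cut} equals $1$
precisely when $X,Y\in K$, or when $Y\in C_j$ and
$X\in K\cup C_{j+1}\cup\cdots\cup C_k$ for some $j$. Since
$f_1\cdots f_k = \one_K$, we obtain
\[
  \mu(K)\,\mu(O) \, \geqslant \sum_{i<j} \mu(C_i)\,\mu(C_j) ,
\]
which is Gladkov's inequality \cite[Thm.~3.2]{Gladkov}.
Theorem~\ref{thm:cut} is thus a functional form of it for increasing
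functions, though not one of the four-functions type suggested in
\cite{Gladkov}.

\begin{remark}
  It is essential that the factors are ordered and cut only once.
  Consider the uniform measure on $\{0,1\}^2$ and $f_i(x)=x_i$.
  Evaluate $f_1$ on $X$ when $Y_2=1$ and $f_2$ on $X$ when $Y_1=1$,
  and each of them on $Y$ otherwise. The set of factors evaluated on
  $X$ increases with $Y\!$, but the product has mean $\frac{5}{16}$,
  whereas $\av{f_1f_2}=\frac14$. \exend
\end{remark}

\section{Three arbitrary functions}\label{sec:three}

Let $\mu$ be an FKG measure and $f,g,h\in\cI(L)$, and let
$\varphi\colon L\to[0,1]$ be increasing. For $s\in(0,1)$, apply
Theorem~\ref{thm:cut} to $(f,g,h)$, with $J=2$ if $\varphi(Y)>s$ and
$J=1$ otherwise. Integration over $s$ results in
\begin{equation}\label{eq:four}
  \av{fgh} \, \geqslant \, \av{fg}\av{h\varphi}
  + \av{f}\av{gh(1-\varphi)} .
\end{equation}
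For constant $\varphi$, this is a convex combination of two FKG
inequalities. Let us instead choose $\varphi=f/M$, where $M>0$ is an
upper bound for $f$. Then, \eqref{eq:four} becomes
\begin{equation}\label{eq:quad}
  \av{f}\av{fgh} - \av{fg}\av{fh} \, \geqslant \, - M\,\Cov(f,gh) .
\end{equation}
On the other hand, expanding both sides shows that
\[
  \av{f}\,E_3(f,g,h) \, = \, \av{f}\av{fgh} - \av{fg}\av{fh}
  + \av{f}\,\Cov(f,gh) + \Cov(f,g)\,\Cov(f,h) .
\]
Inserting \eqref{eq:quad}, we arrive at our main estimate.

\begin{theorem}\label{thm:three}
  Let\/ $\mu$ be an FKG measure on\/ $L$, and let\/ $f,g,h\in\cI(L)$
  with\/ $f\leqslant M$ for some\/ $M>0$. Then, one has
\[
  \av{f}\,E_3(f,g,h) \, \geqslant \, \Cov(f,g)\,\Cov(f,h)
  - \bigl( M-\av{f} \bigr) \Cov(f,gh) ,
\]
  with no further condition on\/ $g$ and\/ $h$. \qed
\end{theorem}

Let us spell out what this means for increasing events $A$, $B$ and
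$C$, where we write $AB$ for $A\cap B$. With
\begin{align*}
  \Sigma \, &= \, \Cov(A,BC) + \Cov(B,AC) + \Cov(C,AB) , \\
  \Delta \, &= \, \mu(ABC) - \mu(A)\mu(B)\mu(C) ,
\end{align*}
one has $E_3(A,B,C)=\Sigma-\Delta$, so that Sahi's conjecture reads
$\Sigma\geqslant\Delta$. By symmetry, we may assume that $a=\mu(A)$ is
the largest of the three probabilities. All covariances that occur are
non-negative, and Theorem~\ref{thm:three} with $M=1$ gives
$a(\Sigma-\Delta)\geqslant-(1-a)\Sigma$. Together with
\eqref{eq:quad}, this proves the following.

\begin{coro}\label{coro:events}
  Any three increasing events under an FKG measure satisfy
\[
  \Sigma \, \geqslant \, \max\{\mu(A),\mu(B),\mu(C)\} \, \Delta .
\]
  Further, whenever\/ $\mu(A)>0$, the covariance under\/
  $\mu(\,\cdot \mid A)$ obeys
\begin{equation}\label{eq:cond}
  \mu(A)^2 \, \Cov(B,C \mid A) \, \geqslant \, - \Cov(A,BC) ,
\end{equation}
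  irrespective of which event is the most likely one. \qed
\end{coro}

So, the conjectured constant is approached as soon as one of the
events becomes likely, uniformly in the other two, however rare they
are. The bound \eqref{eq:cond} is sharp. Indeed, if $B$ and $C$ are
independent and $A\supseteq B\cup C$, both sides equal
$-\bigl(1-\mu(A)\bigr)\mu(B)\mu(C)$.

\begin{remark}
  In view of \eqref{eq:E3-cov}, Theorem~\ref{thm:three} also implies
\[
  \Cov(A,BC) + \mu(A)\,\Cov(B,AC) \, \geqslant \,
  \mu(A)\,\mu(C)\,\Cov(A,B) .
\]
  In particular, if $\mu(C)>0$ and both covariances on the left
  vanish, $A$ and $B$ are independent. This is the consequence of
  \eqref{eq:sahi} that Kahn proved in \cite{Kahn}.

  His example also shows that our bounds do not follow from positive
  association. For a uniform permutation of three points, the
  indicators of the three events that a given point is moved are
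  positively associated \cite{FDS}. These events have probability
  $\frac23$, with $\frac12$ for two and $\frac13$ for all three of
  them. This gives $\Sigma=0$, but $\Delta=\frac{1}{27}$. \exend
\end{remark}

\section{Three functions, one of them subadditive}\label{sec:sub}

We now turn to a situation where \eqref{eq:sahi} can be proved without
any loss.

\begin{definition}
  A function $h\in\cI(L)$ is \emph{subadditive} if
  $h(x\vee y)\leqslant h(x)+h(y)$ holds for all $x,y\in L$.
\end{definition}

Every submodular function in $\cI(L)$ is subadditive, such as the rank
function of a matroid. So is the maximum of finitely many subadditive
functions. On the edge sets of a graph, further examples are the
matching number and the logarithm of the chromatic number.

\subsection{Counting inequalities}

Our second use of Lemma~\ref{lem:proj} rests on two subspaces that
together span $V\!$.

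\begin{prop}\label{prop:cover}
  Let\/ $A,B,C,D\subseteq 2^S$ be increasing families, and assume that
  every\/ $\alpha\subseteq S$ satisfies\/ $\alpha\in C$ or\/
  $\bar\alpha\in D$. Then, one has
\[
  \kappa_S(A,B) \, \leqslant \,
  \kappa_S(A\cap C,B) + \kappa_S(A,B\cap D) .
\]
\end{prop}

\begin{proof}
  Set $U=A\cap B$ and $Z=\{\alpha\in A : \bar\alpha\in B\}$. By
  assumption, $Z$ is the union of $Z'=Z\cap C$ and
  $Z''=\{\alpha\in Z : \bar\alpha\in D\}$. With \eqref{eq:kappa}, our
  claim is thus equivalent to
\begin{equation}\label{eq:to-show}
  |Z'\cap Z''| \, \leqslant \, |U\cap C| + |U\cap D| - |U| .
\end{equation}

  Let $W'$ and $W''$ be the images of $C(p)$ and $D(q)$ under $P^q_U$.
  Lemma~\ref{lem:proj}(1) gives $\dim W''=|U\cap D|$. Since $P^q_U$
  and $P^p_U$ have the same kernel, their restrictions to $C(p)$ have
  the same rank, so $\dim W'=|U\cap C|$. By \eqref{eq:basis}, our
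  assumption means $C(p)+D(q)=V\!$, which implies $W'+W''=U(q)$. The
  right-hand side of \eqref{eq:to-show} is therefore the dimension of
  $W'\cap W''$.

  For $\alpha\in Z'\cap Z''$, the vector $v_\alpha$ lies in
  $C(p)\cap D(q)$, so its image lies in $W'\cap W''$. It also lies in
  $A(p)\cap B(q)$, whence these images are linearly independent by
  Lemma~\ref{lem:proj}(4). This proves \eqref{eq:to-show}.
\end{proof}

Now, let $h\in\cI(2^S)$ be subadditive, with maximum $H=h(S)$. For
$0<t<H$, the increasing families $C_t=\{h>t\}$ and
$D_t=\{h\geqslant H-t\}$ satisfy the assumption of
Proposition~\ref{prop:cover}, because
$h(\alpha)+h(\bar\alpha)\geqslant H$. Moreover, both $\one_{C_t}$ and
$\one_{D_t}$ integrate to $h$ over $t\in(0,H)$. By bilinearity, we get
\begin{equation}\label{eq:sub-count}
  h(S)\,\kappa_S(f,g) \, \leqslant \,
  \kappa_S(fh,g) + \kappa_S(f,gh)
\end{equation}
for all $f,g\in\cI(2^S)$, the case $H=0$ being trivial. We also need
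to know how $\kappa_S$ depends on the ground set.

\begin{lemma}\label{lem:mono}
  If\/ $S\subseteq S'$ and\/ $f,g\in\cI(2^{S'})$, one has\/
  $0\leqslant\kappa_S(f,g)\leqslant\kappa_{S'}(f,g)$, where\/
  $\kappa_S$ is applied to the restrictions to\/ $2^S$.
\end{lemma}

\begin{proof}
  Non-negativity follows from \eqref{eq:kappa}. For the other
  inequality, we may assume $S'=S\cup\{e\}$ with $e\notin S$. For
  $\alpha\subseteq S$, write $f^+(\alpha)=f(\alpha\cup\{e\})$, and
  likewise for $g$. With complements taken in $S$, we have
\[
  \kappa_{S'}(f,g) \, = \sum_{\alpha\subseteq S} \bigl(
  f(\alpha)g(\alpha) + f^+(\alpha)g^+(\alpha)
  - f^+(\alpha)g(\bar\alpha) - f(\alpha)g^+(\bar\alpha) \bigr) ,
\]
  and hence
\[
  \kappa_{S'}(f,g) - \kappa_S(f,g) \, = \, \kappa_S(f^+,g^+)
  + \sum_{\alpha\subseteq S} (f^+-f)(\alpha)\,(g^+-g)(\bar\alpha) .
\]
  Both terms on the right-hand side are non-negative.
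\end{proof}

\subsection{Poisson laws}

The conditioning from Section~\ref{sec:cut} is not suitable here, as
we need a single random ground set to which Lemma~\ref{lem:mono}
applies. It is provided by the following class of measures.

\begin{definition}
  Let $L$ be a finite lattice, and let $N=(N_y)_{y\in L}$ be
  independent Poisson variables with means $\lambda_y\geqslant 0$. The
  distribution of $\xi(N)=\bigvee\{y : N_y>0\}$ is called a
  \emph{Poisson law} on $L$, where the empty join is the minimal
  element.
\end{definition}

Every product measure on a product of finite chains is a Poisson law
on its support, which is again such a product. Indeed, let the $i$-th
marginal have support $\{0,\ldots,m_i\}$ and distribution function
$F_i$. For $1\leqslant j\leqslant m_i$, assign the mean
$\log\bigl(F_i(j)/F_i(j-1)\bigr)$ to the point with entry $j$ in
position $i$ and $0$ elsewhere, and the mean $0$ to all points not of
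this form. The coordinates of $\xi(N)$ are then independent, and the
$i$-th one is at most $j$ with probability $F_i(j)$.

Let $\mu$ be any Poisson law, and set $\lambda=\sum_y\lambda_y$. For
$n\in\NN_0^L$, consider the set
\[
  S(n) \, = \, \{ (y,i) : y\in L,\; 1\leqslant i\leqslant n_y \} .
\]
We lift a function on $L$ to the subsets of $S(n)$ by evaluating it at
the join of the first components. Since unions are mapped to joins,
this preserves monotonicity and subadditivity, and the lift of $h$ has
the value $h(\xi(n))$ at $S(n)$.

If $N'$ is an independent copy of $N$, the event that $N=m$ and
$N'=n-m$ has probability
\[
  \mathrm{e}^{-2\lambda} \prod_{y\in L}
  \frac{\lambda_y^{n_y}}{n_y!} \binom{n_y}{m_y} .
\]
The product of the binomial coefficients counts the subsets of $S(n)$
with exactly $m_y$ elements of first component $y$, for every $y$.
Summing $f(\xi(m))\bigl(g(\xi(m))-g(\xi(n-m))\bigr)$ with these
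weights, first over $m\leqslant n$ and then over $n$, we find
\begin{equation}\label{eq:poisson}
  \Cov(f,g) \, = \, \mathrm{e}^{-\lambda}\,
  \EE \bigl[ \kappa_{S(N)}(f,g) \bigr]
\end{equation}
for all functions $f,g$ on $L$, with absolute convergence.

Let now $f,g,h\in\cI(L)$, with $h$ subadditive. Both $h(\xi(N))$ and,
by Lemma~\ref{lem:mono}, $\kappa_{S(N)}(f,g)$ are non-negative
increasing functions of the independent variables $N_y$. The first is
bounded and the second is integrable, so Fact~\ref{fact:FKG} applies
to them via truncation and monotone convergence. Together with
\eqref{eq:sub-count} and \eqref{eq:poisson}, this gives
\begin{align*}
  \Cov(fh,g) + \Cov(f,gh) \, &\geqslant \, \mathrm{e}^{-\lambda}\,
  \EE \bigl[ h(\xi(N))\,\kappa_{S(N)}(f,g) \bigr] \\
  &\geqslant \, \av{h}\,\mathrm{e}^{-\lambda}\,
  \EE \bigl[ \kappa_{S(N)}(f,g) \bigr] \, = \, \av{h}\,\Cov(f,g) .
\end{align*}
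By \eqref{eq:E3-cov}, this is Sahi's inequality, and we can summarise
our findings.

\begin{theorem}\label{thm:sub}
  Let\/ $\mu$ be a product measure on a product\/ $L$ of finite chains
  or, more generally, a Poisson law on a finite lattice\/ $L$. If\/
  $f,g,h\in\cI(L)$ and one of the three functions is subadditive, one
  has\/ $E_3(f,g,h)\geqslant 0$. \qed
\end{theorem}

Equality occurs for $f=x_1$, $g=x_2$ and $h=x_1\vee x_2$, under any
product measure on $\{0,1\}^2$.

\section{Any number of functions}\label{sec:general}

Let $L$ be a product of finite chains. A \emph{rectangle} is a set of
the form $\{x\in L : x\geqslant y\}$, and we call a non-negative
linear combination of indicator functions of rectangles a
\emph{cumulation}. Given $f_1,\ldots,f_n\in\cI(L)$ and
$\varnothing\ne I\subseteq[n]$, write $E(I)$ for the value of
$E_{|I|}$ on the $f_i$ with $i\in I$. We say that $(f_1,\ldots,f_n)$
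is \emph{admissible} if $E(I)\geqslant 0$ holds for all such $I$ and
all product measures on $L$. The next step is a variant of the
monotonicity argument used for rectangles in \cite{LS}.

\begin{lemma}\label{lem:rect}
  Admissibility is preserved when one of the functions is multiplied
  by the indicator function of a rectangle.
\end{lemma}

\begin{proof}
  By symmetry, we may assume that $f_n$ is replaced by $\one_R f_n$,
  and only the sets that contain $n$ need to be considered. In the
  algebra $\RR[t_1,\ldots,t_n]/(t_1^2,\ldots,t_n^2)$, with
  $t_I=\prod_{i\in I}t_i$, Eq.~\eqref{eq:En} is equivalent to
\[
  1 - \sum_{I\ne\varnothing} E(I)\,t_I \, = \, \exp \Bigl(
  - \sum_{I\ne\varnothing} (|I|-1)!\,\av{f_I}\,t_I \Bigr) .
\]
  Comparing the coefficients of $t_n$ shows that
  $\sum_{I\subseteq[n-1]} E(I\cup\{n\})\,t_I = G_\mu\Lambda_\mu$,
  where
\[
  G_\mu \, = \, \exp \Bigl( - \!\!
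  \sum_{\varnothing\ne I\subseteq[n-1]} \!\!
  (|I|-1)!\,\av{f_I}\,t_I \Bigr) \quad\text{and}\quad
  \Lambda_\mu \, = \! \sum_{I\subseteq[n-1]} \!
  |I|!\,\av{f_I f_n}\,t_I .
\]

  Fix a product measure $\mu$. If $\mu(R)=0$, the modified values all
  vanish. Otherwise, $\nu=\mu(\,\cdot\mid R)$ is again a product
  measure. Our modification leaves $G_\mu$ unchanged and turns
  $\Lambda_\mu$ into $\mu(R)\Lambda_\nu$, so the modified values are
  the coefficients of
\[
  \mu(R)\,\bigl( G_\mu G_\nu^{-1} \bigr)
  \bigl( G_\nu\Lambda_\nu \bigr) .
\]
  Here, $G_\nu\Lambda_\nu$ has non-negative coefficients by
  admissibility. By Fact~\ref{fact:FKG}, the mean of each $f_I$ under
  $\nu$ is at least its mean under $\mu$. Hence, $G_\mu G_\nu^{-1}$ is
  the exponential of an element with non-negative coefficients, and
  the claim follows.
\end{proof}

If $f,g,h\in\cI(L)$ with $h$ subadditive, the triple $(f,g,h)$ is
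admissible by Fact~\ref{fact:FKG} and Theorem~\ref{thm:sub}. Then, so
is $(f,g,h,1,\ldots,1)$, by Fact~\ref{fact:branch}. Applying
Lemma~\ref{lem:rect} to each entry from the third one onwards, and
using multilinearity, we reach the following conclusion.

\begin{theorem}\label{thm:all}
  Let\/ $\mu$ be a product measure on a product\/ $L$ of finite
  chains, and let\/ $n\geqslant 3$. Assume that
\begin{enumerate}\itemsep=2pt
\item $f_1,f_2\in\cI(L)$ are arbitrary;
\item $f_3$ is a finite sum of products of a cumulation with a
  subadditive function;
\item $f_4,\ldots,f_n$ are cumulations.
\end{enumerate}
  Then, one has\/ $E_n(f_1,\ldots,f_n)\geqslant 0$. \qed
\end{theorem}

Since constants are subadditive, this contains the discrete form of
the rectangle theorem from \cite{LS}, where all $n$ functions are
cumulations.

Let us close with what is left open. For three rare events of general
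shape, the factor in Corollary~\ref{coro:events} is small. Likewise,
Proposition~\ref{prop:cover} with $C=D$ does not apply once the ground
set can be split into two parts neither of which lies in $C$, as
happens for any minimal member of $C$ with more than one element. We
do not know how to control such splittings, so \eqref{eq:sahi} remains
a conjecture in general.

\begin{thebibliography}{99}

\bibitem{AD}
R.~Ahlswede and D.E.~Daykin,
An inequality for the weights of two families of sets, their unions
and intersections,
\textit{Z. Wahrsch. Verw. Gebiete} \textbf{43} (1978) 183--185.

\bibitem{BF}
J.~van den Berg and U.~Fiebig,
On a combinatorial conjecture concerning disjoint occurrences of
events,
\textit{Ann. Probab.} \textbf{15} (1987) 354--374.

\bibitem{BLST}
M.~Buci\'{c}, S.~Letzter, B.~Sudakov and T.~Tran,
Minimum saturated families of sets,
\textit{Bull. London Math. Soc.} \textbf{50} (2018) 725--732.

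\bibitem{CLL}
F.~Chang, H.~Liu and M.~Liu,
A proof of Chv\'{a}tal's conjecture via a sharp correlation
inequality,
preprint (2026), \texttt{arXiv:2609.19123}.

\bibitem{EFF}
D.~Ellis, Y.~Filmus and E.~Friedgut,
Chv\'{a}tal's conjecture: a proof from The Book,
preprint (2026), \texttt{arXiv:2609.28404}.

\bibitem{FDS}
P.C.~Fishburn, P.G.~Doyle and L.A.~Shepp,
The match set of a random permutation has the FKG property,
\textit{Ann. Probab.} \textbf{16} (1988) 1194--1214.

\bibitem{FKG}
C.M.~Fortuin, P.W.~Kasteleyn and J.~Ginibre,
Correlation inequalities on some partially ordered sets,
\textit{Commun. Math. Phys.} \textbf{22} (1971) 89--103.

\bibitem{Gladkov}
N.~Gladkov,
A strong FKG inequality for multiple events,
\textit{Bull. London Math. Soc.} \textbf{56} (2024);
numbering as in \texttt{arXiv:2305.02653}.

\bibitem{Harris}
T.E.~Harris,
A lower bound for the critical probability in a certain percolation
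process,
\textit{Proc. Cambridge Philos. Soc.} \textbf{56} (1960) 13--20.

\bibitem{Kahn}
J.~Kahn,
A note on positive association,
preprint (2022), \texttt{arXiv:2210.08653}.

\bibitem{Kleitman}
D.J.~Kleitman,
Families of non-disjoint subsets,
\textit{J. Combin. Theory} \textbf{1} (1966) 153--155.

\bibitem{LS}
E.H.~Lieb and S.~Sahi,
On the extension of the FKG inequality to $n$ functions,
\textit{J. Math. Phys.} \textbf{63} (2022) 043301;
\texttt{arXiv:2107.09838}.

\bibitem{Reimer}
D.~Reimer,
Proof of the van den Berg--Kesten conjecture,
\textit{Combin. Probab. Comput.} \textbf{9} (2000) 27--32.

\bibitem{Richards}
D.St.P.~Richards,
Algebraic methods toward higher-order probability inequalities, II,
\textit{Ann. Probab.} \textbf{32} (2004) 1509--1544.

\bibitem{Sahi}
S.~Sahi,
Higher correlation inequalities,
\textit{Combinatorica} \textbf{28} (2008) 209--227.

\end{thebibliography}

\end{document}
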